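# Linear stability and shock formation for radially symmetric scalar fields with a cuscuton term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the radially symmetric first-order solutions of scalar field models with a cuscuton term in $D\ge2$ spatial dimensions, which are known to be linearly stable against radial fluctuations. We show that they minimize the energy among all static configurations and are linearly stable in every multipole. We then prove that this stability fails in the full evolution: when an explicit integral over the tail diverges, arbitrarily small smooth perturbations form shocks in finite time. For $3\le D\le8$ this happens in every model with a positive cuscuton coupling and Lipschitz model functions. In the two known analytical families it happens in every dimension, for an open and dense set of smooth radial perturbations supported in any given shell.

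## I. Introduction

Kinks, vortices and monopoles are localized solutions of nonlinear field equations, and their physical relevance depends on their stability. The usual way to establish it is due to Bogomol'nyi [1]: one writes the energy as a sum of squares and a boundary term, and first-order equations select the configurations that attain the bound. For a single scalar field with standard dynamics, scaling arguments [2,3] exclude stable static solutions beyond one spatial dimension. Ref. [4] avoided this obstruction with a potential that depends on the radial coordinate. The construction was carried to curved backgrounds in Ref. [5], and to two-field models in Ref. [6], where angular fluctuations were also treated at linear order.

The cuscuton [7] is a kinetic term of square-root form. When added to the standard term in one dimension, it leaves the kink profile unchanged and is compatible with linear stability [8,9]. In Ref. [10], Bazeia, Marques, Menezes and Paganelly combined it with radial potentials in arbitrary dimensions. They found a first-order equation, an energy bound for monotonic radial configurations, and two families of analytical solutions. They also factorized the operator for radial fluctuations and concluded that the cuscuton term brings no instability.

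With this term, however, the wave speed depends on the field gradient, so waves may steepen. Caustics are known to form in generic noncanonical models [11], while the standard, Dirac–Born–Infeld and pure cuscuton Lagrangians are exceptional [12–14]. These works classify kinetic terms through simple waves and wave fronts. They do not decide the fate of a given defect under small smooth perturbations, which the potential disperses and radial spreading weakens.

In this paper we address the nonlinear stability of the solutions of Ref. [10], which to our knowledge has not been studied. The main result is that **the cuscuton term makes these linearly stable solutions nonlinearly unstable**, in both analytical families and under general conditions on the model. An outgoing wave decays more slowly than the gradient of the background, and so it becomes nonlinear in the tail. The mechanism resembles the breaking of water waves on a beach [15,16], and our proof uses the crossing of characteristics, in the tradition of Lax and John [17,18].

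The work is organized as follows. Secs. II and III remove the symmetry assumption from the energy bound and from the linear analysis. Sec. IV proves the shock formation and gives a general criterion for it. Secs. V and VI obtain stronger statements for the two families of Ref. [10], and Sec. VII collects comments and open questions.

## II. Generalities

We take $D\ge2$, $n=D-1$ and $X=\frac12\partial_\mu\phi\,\partial^\mu\phi$, with signature $(+,-,\dots,-)$. The model of Ref. [10] is

$$
\mathcal L=X-\frac{2f(\phi)X}{\sqrt{|2X|}}-V,\qquad V=\frac12\Big(f+\frac{w}{r^n}\Big)^2,\qquad w=W_\phi . \tag{1}
$$

Throughout, $f$ and $w$ are smooth and positive on an interval $(\phi_-,\phi_+)$ and tend to zero at its ends. The field takes values in this interval. We denote by $\Phi(r)$ a solution on $r>0$ of

$$
\Phi'=f(\Phi)+\frac{w(\Phi)}{r^n},\qquad \Phi(0^+)=\phi_-,\quad \Phi(\infty)=\phi_+ . \tag{2}
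$$

For $X<0$ we set $s=\sqrt{-2X}$. The equation of motion is then

$$
\partial_\mu\big[(1-f/s)\,\partial^\mu\phi\big]=f_\phi s-V_\phi . \tag{3}
$$

The energy density of an arbitrary static configuration, $\rho=\frac12|\nabla\phi|^2-f|\nabla\phi|+V$, can be written as

$$
\rho=\frac12\Big(|\nabla\phi|-f-\frac{w}{r^n}\Big)^2+\frac{w}{r^n}\big(|\nabla\phi|-\partial_r\phi\big)+\frac{\partial_rW}{r^n}. \tag{4}
$$

Suppose that $\phi$ is $C^1$ for $r>0$ and goes from $\phi_-$ to $\phi_+$ along every ray. The first two terms are non-negative, so integration along each ray gives

$$
E\ge\Omega_{(D)}\,[W(\phi_+)-W(\phi_-)],
$$

where $\Omega_{(D)}$ is the area of the unit sphere. Equality requires both terms to vanish. The second forces $\phi$ to be radial, and the first then gives Eq. (2). Thus the first-order solutions are exactly the minimizers among all these configurations, with no assumption of symmetry or monotonicity.

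## III. Stability

We shall use the background quantities

$$
g=\frac{w(\Phi)}{r^nf(\Phi)},\qquad k^2=\frac{g}{1+g},\qquad \kappa=1-k^2=\frac{f(\Phi)}{\Phi'} . \tag{5}
$$

The speed of radial waves is $1/k$, called $A$ in Ref. [10].

Write $\mathcal L=-\frac12(s-f-wr^{-n})^2-swr^{-n}$ and put $\phi=\Phi+\eta$, where $\eta$ depends on all coordinates. To second order,

$$
s=\partial_r\phi+\frac{r^{-2}|\nabla_{\!S}\eta|^2-\dot\eta^2}{2\Phi'},
$$

with $\nabla_{\!S}$ the gradient on the unit sphere. The term $r^{-n}\partial_rW$ contributes only at the boundary, so the quadratic Lagrangian is

$$
\mathcal L_2=\frac{k^2}{2}\Big(\dot\eta^2-\frac{|\nabla_{\!S}\eta|^2}{r^2}\Big)-\frac12(\partial_r\eta-b\eta)^2,\qquad b=f_\phi+\frac{w_\phi}{r^n}. \tag{6}
$$

We define the fluctuation operator by this quadratic form (the Friedrichs extension). A mode with angular momentum $\ell$ and frequency $\omega$ obeys

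$$
\omega^2\!\int k^2\eta^2\,r^ndr=\int\Big[(\eta'-b\eta)^2+\frac{\ell(\ell+D-2)}{r^2}k^2\eta^2\Big]r^ndr .
$$

The operator is therefore non-negative for every $\ell$, and it has no zero mode for $\ell\ge1$. The case $\ell=0$ is the result of Ref. [10], and the angular argument parallels Ref. [6]. Any instability must be nonlinear.

## IV. Shock formation

### A. Characteristic form

For a radial field with $\phi_r>0$ and $s>f$, define $\theta$ and $\chi>0$ by

$$
\phi_r=s\cosh\theta,\qquad \phi_t=-s\sinh\theta,\qquad s=f\cosh^2\chi . \tag{7}
$$

Let $\partial_\parallel=\cosh\theta\,\partial_t+\sinh\theta\,\partial_r$ and $\partial_\perp=\sinh\theta\,\partial_t+\cosh\theta\,\partial_r$, so that $\partial_\parallel\phi=0$ and $\partial_\perp\phi=s$. Equation (3) and the identity $\phi_{rt}=\phi_{tr}$ become

$$
\partial_\perp s+(s-f)\Big(\partial_\parallel\theta+\frac nr\cosh\theta\Big)=V_\phi,\qquad \partial_\parallel s+s\,\partial_\perp\theta=0 .
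$$

Divide the first by $f\sinh\chi$ and the second by $f\cosh\chi$. Their sum and difference give, for $z_\pm=2\chi\pm\theta$,

$$
\big[\cosh(\chi\pm\theta)\,\partial_r\pm\sinh(\chi\pm\theta)\,\partial_t\big]z_\pm=B, \tag{8}
$$

$$
B=\frac{V_\phi/f-f_\phi\cosh^4\chi}{\sinh\chi}-\frac nr\sinh\chi\cosh\theta . \tag{9}
$$

The coefficient of $\phi_{tt}$ in Eq. (3) is $1-\cosh^2\theta/\cosh^2\chi$, and that of the transverse second derivatives is $-\tanh^2\chi$. Hence the equation is hyperbolic and free of ghosts when $|\theta|<\chi$. The static solution has $\theta=0$ and $\chi=\chi_0(r)$, with $\tanh\chi_0=k$.

Fix a radius $R>0$, which will be the outer edge of the perturbation. Introduce

$$
x=\int_R^r k\,dr,\qquad x_\infty=\int_R^\infty k\,dr,\qquad y=\phi_+-\Phi ,
$$

and measure the perturbation by $U=(Z_+,Z_-,Y)$, where

$$
z_\pm=2\chi_0+kZ_\pm,\qquad \phi=\Phi+yY . \tag{10}
$$

We write $|U|$ for the largest modulus of the three components. Then $\chi\pm\theta=\chi_0+kq_\pm$ with $q_\pm=(3Z_\pm-Z_\mp)/4$. Equations (7) and (8) give the exact system

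$$
(\partial_t\pm v_\pm\partial_x)Z_\pm=G_\pm(x,U),\qquad \partial_tY=H(x,U), \tag{11}
$$

with $v_\pm=k\coth(\chi\pm\theta)$ and

$$
G_\pm=\pm\frac{v_\pm}{k^2}\Big[\frac{B}{\cosh(\chi\pm\theta)}-2\chi_0'-k'Z_\pm\Big],\qquad H=-\frac{f(\phi)\cosh^2\chi\,\sinh\theta}{y}. \tag{12}
$$

Primes still denote $d/dr$. Both $G_\pm$ and $H$ vanish at $U=0$.

Choose $\delta_0\le1/e$ so that $x=-2\delta_0$ corresponds to a positive radius. Choose $u_0\le1/10$ so that $\phi\in(\phi_-,\phi_+)$ whenever $x\ge-2\delta_0$ and $|Y|\le u_0$. Since $k<\chi_0$, the set $|U|\le u_0$ lies in the hyperbolic region. On this set the addition formula gives

$$
v_\pm=1-\kappa\,\frac{\tanh(kq_\pm)}{k+\tanh(kq_\pm)}=1-\kappa q_\pm\big[1+O(|U|)\big], \tag{13}
$$

with an absolute implied constant. The nonlinearity of the speeds is proportional to $\kappa$, and so it is due entirely to the cuscuton term.

Next we find the amplification of outgoing waves. At $U=0$ one has $B=2\chi_0'\cosh\chi_0$, $B_\theta=0$ and

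$$
B_\chi=-\cosh\chi_0\Big(2\chi_0'\coth\chi_0+\frac{4f'}{f}+\frac{2n}{r}\Big),\qquad f'=f_\phi\Phi' .
$$

Since $\partial/\partial z_+=\frac14\partial_\chi+\frac12\partial_\theta$ and $\Phi'=f\cosh^2\chi_0$,

$$
\frac{\partial}{\partial z_+}\frac{B}{\cosh(\chi+\theta)}\bigg|_{U=0}=-\frac{\chi_0'}{2}(\coth\chi_0+3\tanh\chi_0)-\frac{f'}{f}-\frac{n}{2r}=-\frac{d}{dr}\ln\big(r^{n/2}k^{1/2}\Phi'\big).
$$

Therefore

$$
\gamma\equiv\frac{\partial G_+}{\partial Z_+}\bigg|_{U=0}=\frac{d\ln a}{dx},\qquad a(x)=\frac{\text{const}}{r^{n/2}k^{3/2}\Phi'}, \tag{14}
$$

where we normalize $a(0)=1$. The accumulated nonlinearity is

$$
I(x)=\frac34\int_0^x\kappa\,a\,dx .
$$

By Eq. (5), $I(x_\infty)$ is a positive multiple of

$$
J=\int_R^\infty\frac{g^{3/4}}{(1+g)^{7/4}}\,\frac{r^{n/2}}{w(\Phi)}\,dr . \tag{15}
$$

The meaning of $J$ is seen most simply on a front $x=t$ that carries a jump in the second derivatives, as in Refs. [15,16]. Just behind the front, $U=0$ and $\partial_tZ_-=\partial_tY=0$, while $P=\partial_tZ_+=-\partial_xZ_+$ is nonzero. Differentiating Eq. (11) gives

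$$
\frac{dP}{dt}=\gamma P-\frac34\kappa P^2,\qquad P=\frac{P(0)\,a}{1+P(0)\,I}.
$$

Arbitrarily weak compressive fronts thus break if and only if $J=\infty$. We now treat smooth data, for which $P$ vanishes and a different argument is needed.

### B. Smooth perturbations

We use two standard facts about quasilinear hyperbolic equations [19].

1. Smooth data in the hyperbolic region have a smooth solution, for a short time, in their domain of determinacy. It continues as long as $(r,\phi,\phi_t,\phi_r)$ stays in a compact subset of that region and the second derivatives stay bounded.
2. Any $C^2$ solution of Eq. (3) with $X<0$, radial or not, agrees with this solution in the domain of determinacy of the set where their data agree.

If $x_\infty<\infty$, signals can arrive from infinity in finite time. We exclude them by requiring $\phi=\Phi$ at large $r$, on the time intervals $[0,T]$ with $T<x_\infty$ that we consider. In all cases, data that are unperturbed for $x\ge0$ then give $\phi=\Phi$ for $x\ge t$.

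We say that data *form a shock by time $T$* if there are an outgoing characteristic $\Gamma$ starting at $t=0$ and a time $T_*\le T$ with the following properties. On and ahead of $\Gamma$, the solution is smooth and has $|U|\le u_0$ for $t<T_*$, but its second derivatives are unbounded as $t\to T_*$. By the second fact, there is then no $C^2$ solution with $X<0$ on $[0,T]$, whatever the data behind $\Gamma$ may be.

Let $0<\delta\le\delta_0$. Let $\Lambda(t)$ be a continuous function such that, for $t-\delta\le x\le t$ and $|U|\le u_0$,

$$
|G_\pm|,\ |H|\le\Lambda(t)|U|,\qquad |G_+-\gamma Z_+|\le\Lambda(t)\big(|Z_-|+|Y|+|U|^2\big). \tag{16}
$$

By Taylor's theorem, a fixed multiple of any bound on the first two $U$-derivatives of $G_\pm$ and $H$ will do. Note that Eq. (16) implies $|\gamma|\le\Lambda$.

**Lemma.** *There is an absolute constant $\nu_0>0$ with the following property. Suppose that $\epsilon>0$ and $0<T<x_\infty$ satisfy $\epsilon I(T)\ge2\delta$ and*

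$$
\nu\equiv\delta\max_{[0,T]}\Lambda+\frac{\epsilon}{u_0}\max_{[-\delta,T]}a+\int_0^T\big[\delta\Lambda(t)^2+\epsilon\Lambda(t)a(t)\big]dt\le\nu_0 . \tag{17}
$$

*Then all smooth radial data with*

$$
U=0\ \text{ for }x\ge0,\qquad |U|<2\epsilon\ \text{ on }[-\delta,0],\qquad Z_+(-\delta)<-\epsilon \tag{18}
$$

*form a shock by time $T$. Until then, $|U|\le3\epsilon a$ ahead of the outgoing characteristic from $x=-\delta$.*

*Proof.* In this proof $C$ denotes absolute constants. Let $x_\Gamma(t)$ be the outgoing characteristic from $x=-\delta$, and put $d(t)=t-x_\Gamma(t)$. The front $x=t$ is also an outgoing characteristic. While the solution is $C^2$, the speed $v_+$ is Lipschitz and the two curves cannot meet, so $d>0$.

Equation (17) has two immediate consequences. First, $a$ varies by at most a factor $e^\nu$ on each interval $[t-\delta,t]$. Second, $\epsilon I$ has Lipschitz constant at most $\nu$ on $[0,T]$. In particular $T>\delta$, and $a=1+O(\nu)$ on $[-\delta,\delta]$.

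We work in the strip $x_\Gamma(t)\le x\le t$. Suppose that, up to some time not exceeding $T$,

$$
|U|\le3\epsilon\,a(x),\qquad d(t)\le\delta . \tag{19}
$$

This holds at $t=0$. It implies $|U|\le3\nu u_0\le u_0$ and $v_\pm=1+O(\nu)$.

*Step 1: $Z_-$ and $Y$.* From a point $(t,x)$ of the strip, follow backward in time the ingoing characteristic and the line of constant $x$. Both curves move away from $\Gamma$, and along them $t-x$ decreases at a rate of at least one. Within a time $\delta$, each reaches either the front, where $U=0$, or the initial segment. The latter is possible only if $t\le\delta$. Their spatial coordinate stays in $[t-\delta,t]$. Integrating Eq. (11) with the bounds (16) gives

$$
\max(|Z_-|,|Y|)\le\big[(2+C\nu)\mathbf 1_{t\le\delta}+C\delta\Lambda(t)\big]\,\epsilon\,a(x). \tag{20}
$$

*Step 2: $Z_+$.* An outgoing characteristic in the strip goes back to the initial segment. Along it,

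$$
\frac{d}{dt}\frac{Z_+}{a}=\frac{G_+-v_+\gamma Z_+}{a}.
$$

Equations (13), (16), (19) and (20) yield

$$
\Big|\frac{d}{dt}\frac{Z_+}{a}\Big|\le C\epsilon\big[\Lambda(t)\mathbf 1_{t\le\delta}+\delta\Lambda(t)^2+\epsilon\Lambda(t)a(t)\big].
$$

By Eq. (17), the integral of the right side is at most $C\nu\epsilon$. Hence

$$
|Z_+|\le(2+C\nu)\epsilon a\ \text{ in the strip},\qquad Z_+\le-(1-C\nu)\epsilon a\ \text{ on }\Gamma . \tag{21}
$$

*Step 3: the width of the strip.* On $\Gamma$, Eqs. (20) and (21) give

$$
q_+\le-\tfrac14\big(3-2\cdot\mathbf 1_{t\le\delta}-C\nu\big)\epsilon a<0 .
$$

Equation (13) then shows that $\dot d=1-v_+<0$. For small $\nu_0$, Eqs. (20) and (21) also strictly improve the first bound in Eq. (19). By continuity, Eq. (19) holds for as long as the smooth solution exists in $[0,T]$.

Suppose that it exists up to time $T$. Integrate $\dot d$ over $[\delta,T]$, using $dx_\Gamma=(1+O(\nu))\,dt$. We obtain

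$$
d(T)\le\delta-(1-C\nu)\,\epsilon\big[I(x_\Gamma(T))-I(x_\Gamma(\delta))\big].
$$

Here $0\le x_\Gamma(\delta)\le\delta$ and $x_\Gamma(T)\ge T-\delta$. The Lipschitz bound on $\epsilon I$ gives

$$
d(T)\le\delta-(1-C\nu)(2-2\nu)\,\delta<0,
$$

which contradicts $d>0$. The smooth solution therefore ends at a time $T_*\le T$. Since $|U|\le u_0$ until then, the continuation criterion forces its second derivatives to be unbounded. ∎

Simple data that satisfy Eq. (18) are *kicks*, $\phi(0,r)=\Phi$ and $\phi_t(0,r)=\eta_1(r)$, with $\eta_1=0$ for $r\ge R$. Put $h=\eta_1/(k\Phi')$. Then $\tanh\theta=-kh$ and $\cosh^2\chi=\cosh^2\chi_0/\cosh\theta$, so $Y=0$ and $Z_\pm=\mp h+O(h^2)$ on $[-\delta_0,0]$. For small $\epsilon$, Eq. (18) thus holds whenever

$$
h(-\delta)=\max_{[-\delta,0]}|h|=\tfrac32\epsilon . \tag{22}
$$

An example is the pulse

$$
h=\tfrac32\epsilon\,\psi(-x/\delta),\qquad \|\eta_1\|_{C^j}\le C_j\,\epsilon\,\delta^{-j}, \tag{23}
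$$

where $\psi$ is a fixed smooth function supported in $[0,2]$ with $0\le\psi\le\psi(1)=1$.

### C. The instability criterion

**Theorem 1.** *If $J=\infty$, then every shell $0<R_1\le r\le R$ supports smooth kicks of arbitrarily small $C^1$ norm that form a shock in finite time. If $f_\phi$ and $w_\phi$ are bounded near $\phi_+$, then $J=\infty$ in each of the following cases:*

*(i) $3\le D\le8$, with no further condition;*

*(ii) $D\ge2$ and $f$ has a simple zero at $\phi_+$.*

*Proof.* Fix an arbitrarily small value of $\epsilon/\delta$. Since $I$ diverges, there is $T<x_\infty$ with $I(T)\ge2\delta/\epsilon$. Let $\delta\to0$ with this ratio and $T$ fixed. On the compact range involved, $a$ is bounded and $\Lambda$ can be taken constant, so $\nu=O(\delta)$. The Lemma applies to the pulse (23), whose $C^1$ norm is $O(\epsilon/\delta)$.

For (i), continuity of $g$ leaves three possibilities.

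*Case 1: $g>1$ for all large $r$.* Then $-y'=\Phi'<2w/r^n\le Cy/r^n$. Since $n\ge2$, the function $\ln y$ is bounded below. This contradicts $\Phi\to\phi_+$, so the case does not occur.

*Case 2: $g=1$ at arbitrarily large radii.* Equation (2) gives

$$
(\ln g)'=\frac{w_\phi}{r^n}\Big(1+\frac1g\Big)-f_\phi(1+g)-\frac nr ,
$$

which is bounded at large $r$ while $\frac12\le g\le2$. Thus $g$ stays in this range on intervals of fixed length around those radii. On these intervals the integrand of Eq. (15) is bounded below by a positive constant, so $J=\infty$.

*Case 3: $g<1$ for all large $r$.* The integrand of Eq. (15) equals $(1+g)^{-7/4}f^{-3/4}w^{-1/4}r^{-n/4}$. Since $f\le\Phi'$ and $w$ is bounded, it is at least $c\,\Phi'^{-3/4}r^{-n/4}$ for some $c>0$. Hölder's inequality gives

$$
\int_R^\infty r^{-n/7}dr\le\Big(\int_R^\infty\Phi'^{-3/4}r^{-n/4}dr\Big)^{4/7}\Big(\int_R^\infty\Phi'\,dr\Big)^{3/7}.
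$$

The last factor is finite, and the left side diverges for $n\le7$. Hence $J=\infty$.

For (ii), we have $cy\le f\le Cy$ and $w\le Cy$ near $\phi_+$. Thus $g=O(r^{-n})$, and the lower bound on the integrand in Case 3 applies. Moreover $-y'\ge cy$, so $y$ and $\Phi'$ decay exponentially, and $J=\infty$ for every $n$. ∎

The upper limit in (i) is sharp for the divergence of $J$. Take $w=1-\phi^2$, $f=(1-\phi^2)^6$ and $D\ge3$, and let $\asymp$ denote equality up to positive constant factors. Then $(y^{-5})'\asymp1+y^{-5}r^{-n}$, so $y^{-5}\asymp r$ and $g\asymp r^{1-n}$. The integrand of $J$ is comparable to $r^{19/20-n/4}$, which is integrable for $D\ge9$.

### D. A uniform bound in the tail

To make the perturbation small in every $C^j$ norm, we need to control $\Lambda$ at large distances. Suppose that $g$ is bounded for $x\ge-\delta_0$. Suppose also that each of $f$ and $w$ is a power of $\phi_+-\phi$ times a function that is smooth and positive up to $\phi_+$. We claim that, for $|U|\le u_0$, the first two $U$-derivatives of $G_\pm$ and $H$ are bounded by

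$$
\frac Ck\Big(\frac{f(\Phi)}{y}+\frac1r\Big). \tag{24}
$$

To see this, put $\tilde g=w(\phi)/(r^nf(\phi))$ and write Eq. (9) as

$$
B\sinh\chi=f_\phi(\tilde g-\sinh^2\chi)(2+\tilde g+\sinh^2\chi)+f\tilde g(1+\tilde g)\Big(\frac{w_\phi}{w}-\frac{f_\phi}{f}\Big)-\frac nr\cosh\theta\sinh^2\chi .
$$

We have $\phi_+-\phi=y(1-Y)$, and $k$ is bounded away from one. Hence $f(\phi)/f(\Phi)$, $\tilde g/k^2$ and $(\sinh\chi)/k$ are bounded above and away from zero. These ratios, together with $yf_\phi/f$, $yw_\phi/w$ and $v_\pm$, are bounded along with their first two $U$-derivatives.

It follows that $B$ and its first two $U$-derivatives are $O\big(k(f/y+1/r)\big)$. The same bound holds for $\chi_0'=B|_{U=0}/(2\cosh\chi_0)$ and for $k'=\kappa\chi_0'$. Similarly, $H$ and its first two $U$-derivatives are $O(kf/y)$. Substitution in Eq. (12) proves the claim.

In the next two sections, constants depend on the model, the background and $R$, but not on $\epsilon$ or $\delta$.

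## V. First model

The first family of Ref. [10] has $f=\alpha w$ with $\alpha>0$. We allow any $w$ that is smooth up to $\phi_+$ and has $\mu=-w_\phi(\phi_+)>0$. This includes $w=\lambda(1-\phi^2)$, for which $\Phi=\tanh(\lambda\xi)$ with $\xi'=\alpha+r^{-n}$.

In general $d\Phi/d\xi=w$, so in the tail

$$
k=(1+\alpha r^n)^{-1/2},\qquad \kappa\asymp1,\qquad y\asymp f\asymp\Phi'\asymp e^{-\mu\xi},\qquad a\asymp r^{n/4}e^{\mu\xi}.
$$

By Eq. (24) we may take $\Lambda(t)=Cr(t)^{n/2}$, where $r(t)$ is the radius of the front.

Let $0<\epsilon\le\delta\le\delta_0$. Define $T$ by $\epsilon I(T)=2\delta$, and put $r_*=r(T)$. Since $I(T)\ge2$, the radius $r_*$ stays away from $R$, and $I(T)\asymp r_*^{-n/4}e^{\mu\xi(r_*)}$. Consequently $r_*\le C\ln(1/\epsilon)$.

The terms in Eq. (17) are now easy to estimate:

$$
\delta\max\Lambda+\epsilon\max a+\epsilon\!\int_0^T\!\Lambda a\,dt\le Cr_*^{n/2}\big[\delta+\epsilon I(T)\big]=3C\delta\,r_*^{n/2},
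$$

$$
\delta\!\int_0^T\!\Lambda^2dt\le C\delta\!\int_R^{r_*}\! r^nk\,dr\le C\delta\,r_*^{(D+1)/2}.
$$

Thus there is $c>0$ such that the Lemma applies whenever

$$
0<\epsilon\le\delta\le\delta_0,\qquad \delta\,[\ln(1/\epsilon)]^{(D+1)/2}\le c . \tag{25}
$$

The amplitude $\epsilon$ may therefore be smaller than every power of the width $\delta$.

**Theorem 2.** *In the first model, let $D\ge2$ and $0<R_1<R$. Consider the smooth radial perturbations $(\eta_0,\eta_1)$ of $(\phi,\phi_t)$ supported in $[R_1,R]$, with the $C^\infty$ topology. Those that form a shock in finite time contain an open and dense set. In particular, there are such perturbations that are arbitrarily small in every $C^j$ norm.*

*Proof.* Let $\mathcal O$ be the set of perturbations that satisfy Eq. (18) for some $(\epsilon,\delta)$ obeying Eq. (25). Its elements form shocks by the Lemma. It is open because the inequalities in Eq. (18) are strict.

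To prove density, take any perturbation. Multiply it by a rescaled smooth cutoff that equals one for $x\le-3\delta$ and zero for $x\ge-2\delta$. The perturbation vanishes to all orders at $r=R$, so the product converges to it in $C^\infty$ as $\delta\to0$.

Now add the pulse (23) with $\epsilon=\exp(-\delta^{-1/(D+1)})$. This choice satisfies Eq. (25) for small $\delta$, and the pulse tends to zero in $C^\infty$. The sum equals the pulse on $[-\delta,0]$, so it belongs to $\mathcal O$. ∎

The same pulse can be placed outside the support of any compactly supported perturbation, radial or not, and it still forms a shock.

There are also fixed profiles that break at every amplitude. Take a kick that equals

$$
\eta_1=A_0\exp\big[-(R-r)^{-\sigma}\big],\qquad 0<\sigma<\frac{2}{D+1},
$$

just inside $r=R$. For any $A_0>0$ and small $\delta$, Eq. (22) holds with $\ln(1/\epsilon)\asymp\delta^{-\sigma}$. Equation (25) then holds as well.

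The shock forms quickly. With $L=\ln(\delta/\epsilon)\to\infty$ one has $r_*=(1+o(1))L/(\alpha\mu)$. Since $T=\int_R^{r_*}k\,dr$,

$$
T_*\le\begin{cases}(2+o(1))\,\alpha^{-1}\sqrt{L/\mu}, & D=2,\\[4pt] (1+o(1))\,\alpha^{-1/2}\ln L, & D=3,\\[4pt] \dfrac{2R^{(3-D)/2}}{(D-3)\sqrt\alpha}, & D\ge4.\end{cases} \tag{26}
$$

For $D\ge4$ the bound does not depend on the size of the perturbation. By taking $R$ large, one obtains arbitrarily small smooth perturbations that form a shock in an arbitrarily short time.

## VI. Second model

The second family of Ref. [10] has

$$
f=f_0(1-\phi)^{1+\frac1{2\beta}}(1+\phi)^{1-\frac1{2\beta}},\qquad w=\lambda(1+\phi)^{1+\frac{D-2}{2\beta}}(1-\phi)^{1-\frac{D-2}{2\beta}},
$$

with $f_0,\lambda>0$, $\beta\ge1$ and $\beta>(D-2)/2$. Its solution has power-law tails,

$$
\Phi=\frac{r^{2\beta}-r_0^{2\beta}}{r^{2\beta}+r_0^{2\beta}} .
$$

On this profile,

$$
\Phi'=\beta\,\frac{1-\Phi^2}{r},\qquad f=f_0r_0\,\frac{1-\Phi^2}{r},\qquad \frac{w}{r^n}=\lambda r_0^{2-D}\,\frac{1-\Phi^2}{r}.
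$$

Equation (2) therefore requires $f_0r_0+\lambda r_0^{2-D}=\beta$. (The exponent of $r_0$ is printed as $D-2$ in Ref. [10]; the two forms agree for $D=2$ or $r_0=1$.)

Here $k$ and $\kappa$ are constants, so $x_\infty=\infty$. Also $f/y\asymp1/r$ and $\Phi'\asymp r^{-2\beta-1}$. Equations (14) and (24) give

$$
a\asymp r^{p-1},\qquad \Lambda(t)=\frac{C}{r(t)},\qquad p=2\beta+\frac{5-D}{2}>\frac{D+1}{2}.
$$

Let $\epsilon\le\delta$ and define $T$ by $\epsilon I(T)=2\delta$, as before. Then $I(T)\asymp r(T)^p$. The function $\Lambda$ is bounded and square integrable, and both $\epsilon\max a$ and $\epsilon\int_0^T\Lambda a\,dt$ are at most $C\epsilon I(T)$. Hence $\nu\le C\delta$. The Lemma now applies with no lower bound on the amplitude:

$$
0<\epsilon\le\delta\le c\quad\Longrightarrow\quad T_*\le C(\delta/\epsilon)^{1/p}. \tag{27}
$$

**Theorem 3.** *The conclusion of Theorem 2 holds in the second model for every $D\ge2$. Moreover, every nonzero smooth radial kick with compact support in $r>0$ forms a shock, either in the future or in the past. If $\eta_1\ge0$ near the outer edge of its support, it forms one in the future.*

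*Proof.* The proof of Theorem 2 applies with Eq. (27) in place of Eq. (25).

For a given kick, let $R$ be the outer edge of its support. The function $h$ vanishes to all orders at $x=0$, but does not vanish identically on any interval $[-\delta_1,0]$. Choose $\delta_1\le c$ so small that $|h(x)|\le|x|$ on this interval. Let $-\delta$ be a point where $|h|$ attains its maximum on it, and put $\epsilon=\frac23|h(-\delta)|$. Then $0<\epsilon\le\delta\le c$.

If $h(-\delta)>0$, Eq. (22) holds and a shock forms in the future. This is the case when $\eta_1\ge0$ near $R$ and $\delta_1$ is small. If $h(-\delta)<0$, the same argument applies after the symmetry $t\to-t$, which reverses the sign of $\eta_1$. ∎

## VII. Ending comments

We have shown that the first-order solutions with a cuscuton term minimize the static energy and are linearly stable without any assumption of symmetry. These properties do not protect them in the full evolution. The divergence of the integral (15) implies shock formation from arbitrarily small smooth data. It holds for all positive Lipschitz model functions in $3\le D\le8$. In both analytical families of Ref. [10], shock formation is generic among smooth radial perturbations of a shell, in every dimension.

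The instability is not a ghost or a loss of hyperbolicity. The solution stays in the hyperbolic region, and its field values and first derivatives stay close to the background until the second derivatives diverge. For $f=0$ the equation is semilinear and this cannot happen. The standard and the pure cuscuton kinetic terms are each exceptional [13,14], but Eq. (13) shows that their sum is not.

Several questions remain. Our bounds on the shock time are upper bounds, and we do not claim that every perturbation breaks. We have not treated negative $f$, nor decided nonlinear stability when $J<\infty$. Finally, a shock ends the classical evolution but need not destroy the defect. Whether the defect survives in a weak solution, or in a completion of the model by higher-derivative terms, deserves further study.
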